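\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title[Competitive critical systems by the direct method]{Competitive critical elliptic systems\\ by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Clapp and Pistoia on entire solutions of a critical competitive elliptic system. We write down an explicit coercive functional whose critical points are exactly the invariant solutions with both components nonzero. Minimizing it gives a positive solution, and the Borsuk--Ulam theorem gives solutions of arbitrarily large energy. We neither work on the Nehari manifold nor project onto it. The same functional yields phase separation.
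\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$, $p=\frac{2N}{N-2}$, $\mu_1,\mu_2>0$ and $\lambda<0$, and let $\alpha,\beta>1$ satisfy $\alpha+\beta=p$. Consider the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=\mu_1|u|^{p-2}u+\lambda\alpha|u|^{\alpha-2}|v|^\beta u,\\
-\Delta v=\mu_2|v|^{p-2}v+\lambda\beta|u|^{\alpha}|v|^{\beta-2}v,
\end{cases}
\qquad u,v\in D^{1,2}(\R^N).
\end{equation}
A solution is \emph{fully nontrivial} if $u\ne0$ and $v\ne0$, \emph{positive} if $u,v\ge0$, and \emph{synchronized} if it has the form $(sw,tw)$ with $s,t\in\R$.

Let $\Gamma$ be a closed subgroup of $O(N+1)$ and let $\sigma$ be the stereographic projection of $\Sp^N$. For $\gamma\in\Gamma$ put $\tilde\gamma=\sigma\circ\gamma^{-1}\circ\sigma^{-1}$. A function $u$ on $\R^N$ is \emph{invariant} if $|\det\tilde\gamma'|^{1/p}\,u\circ\tilde\gamma=u$ for all $\gamma\in\Gamma$. A pair is invariant if both components are.

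\begin{theorem}\label{main}
Suppose that $\Gamma$ is not transitive on $\Sp^N$ and that all its orbits in $\Sp^N$ have positive dimension.
\begin{enumerate}
\item[(a)] System \eqref{sys} has a positive fully nontrivial invariant solution, which has least energy among all fully nontrivial invariant solutions.
\item[(b)] It has a sequence of fully nontrivial invariant solutions whose energies tend to infinity. In particular, infinitely many of them are pairwise not conformally equivalent.
\item[(c)] It has no fully nontrivial synchronized solution if
\[
\lambda\le\lambda_*:=-(\mu_1/\alpha)^{\alpha/p}(\mu_2/\beta)^{\beta/p}.
\]
\end{enumerate}
\end{theorem}

This contains the main theorem of Clapp and Pistoia \cite[Theorem 1.1]{CP}. They assume $N\ge4$ and $\alpha,\beta\le2$. In (b) they also assume $\mu_1=\mu_2$, $\alpha=\beta$ and $\lambda\le-\mu_1/\alpha$, and in (c) their threshold is not explicit.

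\subsection*{Previous proofs}
The symmetry restores compactness, as in the work of Ding \cite{D} and Hebey--Vaugon \cite{HV}. The remaining difficulty is to keep both components nonzero. The known proofs do this with the componentwise Nehari set of Conti, Terracini and Verzini \cite{CTV}.

Clapp and Pistoia use determinant estimates to show that this set is a $C^1$ manifold and to control the Lagrange multipliers along Palais--Smale sequences. They then adapt Szulkin's critical point theory on $C^1$ manifolds \cite{Sz}. Clapp and Faya \cite{CF} removed the restrictions on the parameters within the same framework.

The simplest proof we know of is due to Clapp and Szulkin \cite{CS}. They allow any number of equations, and state the result for $\Gamma=O(m)\times O(n)$. Apart from compactness, their argument has four stages:
\begin{enumerate}
\item[(i)] existence, uniqueness and stability of the maximum point of the energy on $\{(su,tv):s,t>0\}$, for suitable $(u,v)$ (their Lemmas 2.1--2.3);
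\item[(ii)] a homeomorphism from an open subset of a product of Hilbert spheres onto the Nehari set, and its boundary behaviour (Proposition 3.1);
\item[(iii)] differentiability of the resulting implicitly defined functional, and transfer of its critical points and Palais--Smale sequences (Theorem 3.3);
\item[(iv)] deformation and genus theory on that product of spheres (Theorem 3.4).
\end{enumerate}
For further developments see \cite{CSS,CP2}. Recent work on related critical systems \cite{FGS} also rests on the Nehari set.

\subsection*{What is new}
Our contribution is the proof, not the wider range of parameters. For $z=(u,v)$ put $D=\int|u|^\alpha|v|^\beta$ and
\begin{equation}\label{AB}
A_1=\|u\|^2,\quad A_2=\|v\|^2,\quad
B_1=\mu_1\!\int|u|^p+\lambda\alpha D,\quad B_2=\mu_2\!\int|v|^p+\lambda\beta D,
\end{equation}
where $\|u\|^2=\int_{\R^N}|\nabla u|^2$. The solutions of \eqref{sys} are the critical points of the energy
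\[
E=\sum_{i=1}^2\Big(\frac{A_i}2-\frac{B_i}p\Big)=\frac1{2N}\sum_{i=1}^2\big(NA_i-(N-2)B_i\big).
\]
Testing the two equations with $u$ and $v$ shows that
\begin{equation}\label{test}
A_1=B_1>0\quad\text{and}\quad A_2=B_2>0\qquad\text{at every fully nontrivial solution.}
\end{equation}
We replace $E$ by
\begin{equation}\label{Phi}
\boxed{\ \Phi=\sum_{i=1}^2\Big(A_i+\frac{A_i^{N-1}}{B_i^{N-2}}\Big)\ \text{ if }B_1,B_2>0,\qquad \Phi=+\infty\ \text{ otherwise.}\ }
\end{equation}
This functional is even and coercive, and it is infinite when a component vanishes. Lemma~\ref{key} shows that its critical points are exactly the fully nontrivial solutions. That lemma is one differentiation. Together with the elementary bound in Lemma~\ref{sub}, it replaces stages (i)--(iii). Part (a) is then the direct method. For (b), a single gradient step in a linear space replaces stage (iv).

Besides basic facts on Sobolev spaces, the proof of Theorem~\ref{main} quotes only Ekeland's principle and the Borsuk--Ulam theorem, and these only for (b). We also prove the compact embedding, which \cite{CP} quotes.

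Some ideas have antecedents. One may view $\Phi$ as a smooth exact penalty function in the spirit of Fletcher \cite{F}, although we have not found \eqref{Phi} in the literature. The comparison of the larger and the smaller ratio in Lemma~\ref{key} resembles the uniqueness argument in \cite[Lemma 2.2]{CS}. The use of Ekeland's principle for minimax values is classical; see \cite{Sz}.

\section{The setting}

We first move to the sphere in the usual way. In stereographic coordinates the round metric is $\psi^{p-2}|dx|^2$ and its volume element is $\psi^p\,dx$, where
\[
\psi(x)=\Big(\frac2{1+|x|^2}\Big)^{(N-2)/2},\qquad -\Delta\psi=\kappa\psi^{p-1},\qquad \kappa=\frac{N(N-2)}4 .
\]
For $w\in C_c^\infty(\R^N)$, integration by parts gives
\[
\int_{\R^N}|\nabla(\psi w)|^2=\int_{\R^N}\big(\psi^2|\nabla w|^2+\kappa\psi^pw^2\big)=\int_{\Sp^N}\big(|\nabla w|^2+\kappa w^2\big).
\]
By density, $w\mapsto\psi w$ is an isometry of $H^1(\Sp^N)$, with the last integral as squared norm, onto $D^{1,2}(\R^N)$. It preserves the other integrals in \eqref{AB}, since their integrands are homogeneous of degree $p$. As $\tilde\gamma$ preserves $\psi^p\,dx$, we have $|\det\tilde\gamma'|^{1/p}=\psi/(\psi\circ\tilde\gamma)$. So $\psi w$ is invariant exactly when $w\circ\gamma=w$ on $\Sp^N$ for all $\gamma\in\Gamma$.

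From now on all functions, norms and integrals are on $\Sp^N$. Let $H\subset H^1(\Sp^N)$ be the closed subspace of invariant functions, and let $X=H\times H$. The $B_i$ are $C^1$ on $L^p\times L^p$, because their integrands are $C^1$ and homogeneous of degree $p$. The group acts by isometries and preserves $E$, so $\nabla E(z)\in X$ for $z\in X$. Hence the critical points of $E|_X$ are exactly the invariant solutions.

\begin{lemma}[cf.\ \cite{D,HV}]\label{emb}
The embedding $H\subset L^p$ is compact.
\end{lemma}

\begin{proof}
Let $w_k\rightharpoonup0$ in $H$ and fix $m\ge1$. Below, $C$ is independent of $k$ and $m$. Orbits are infinite, so each point has an open neighbourhood $V$ with $m$ disjoint translates under $\Gamma$. By invariance, $\int_V|w_k|^p\le C/m$. Cover $\Sp^N$ by finitely many such sets $V_j$, and choose $\eta_j\in C_c^\infty(V_j)$ with $\sum\eta_j^2=1$. The H\"older and Sobolev inequalities give
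\[
\int|w_k|^p=\sum_j\int_{V_j}|w_k|^{p-2}(\eta_jw_k)^2\le Cm^{-2/N}\sum_j\|\eta_jw_k\|^2 .
\]
The last sum equals $\|w_k\|^2+\int w_k^2\sum_j|\nabla\eta_j|^2$, and $w_k\to0$ in $L^2$ by Rellich's theorem. Thus $\limsup_k\int|w_k|^p\le Cm^{-2/N}$ for every $m$.
\end{proof}

\section{Two properties of $\Phi$}

We regard $\Phi$ as a function on $X$. It is $C^1$ on the open set $U=\{z\in X:B_1>0,\ B_2>0\}$. Both components of a point of $U$ are nonzero. With $q_i=A_i/B_i>0$ we have
\begin{equation}\label{der}
\Phi'=\sum_{i=1}^2\Big[\big(1+(N-1)q_i^{N-2}\big)A_i'-(N-2)\,q_i^{N-1}B_i'\Big].
\end{equation}

\begin{lemma}\label{key}
The critical points of $\Phi$ in $U$ are exactly the fully nontrivial invariant solutions. At these points $\Phi=2NE$.
\end{lemma}

\begin{proof}
Wherever $q_1=q_2=1$, formulas \eqref{Phi} and \eqref{der} give $\Phi=2NE$ and $\Phi'=2NE'$. In view of \eqref{test}, it remains to show that $q_1=q_2=1$ at every critical point $z=(u,v)$ of $\Phi$.

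Put $W=|\lambda|\alpha\beta D\ge0$. Since $\alpha+\beta=p$, the derivatives of $A_1$, $A_2$, $B_1$, $B_2$ at $z$ in the direction $(u,0)$ are $2A_1$, $0$, $pB_1+W$, $-W$. Insert these in \eqref{der}, use $(N-2)p=2N$, and do the same for $(0,v)$:
\begin{equation}\label{rad}
\begin{aligned}
\Phi'(z)(u,0)&=2A_1\big(1-q_1^{N-2}\big)-(N-2)W\big(q_1^{N-1}-q_2^{N-1}\big),\\
\Phi'(z)(0,v)&=2A_2\big(1-q_2^{N-2}\big)-(N-2)W\big(q_2^{N-1}-q_1^{N-1}\big).
\end{aligned}
\end{equation}
Both expressions vanish. If, say, $q_1\ge q_2$, the first gives $q_1\le1$ and the second gives $q_2\ge1$. Hence $q_1=q_2=1$.
\end{proof}

\begin{lemma}\label{sub}
Suppose that $\Phi(z_k)\le c<\infty$ for all $k$. Then a subsequence converges weakly to some $z\in U$, and $\Phi(z)\le\liminf\Phi(z_k)$ along it. If also $\Phi'(z_k)\to0$, this subsequence converges strongly.
\end{lemma}

\begin{proof}
Since $\lambda\le0$, Sobolev's inequality gives $B_i^{N-2}\le CA_i^N$ on $U$. So at each $z_k$,
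\[
A_i\le c\qquad\text{and}\qquad A_i^{N-1}\le c\,B_i^{N-2}\le c\,CA_i^N .
\]
Thus $(z_k)$ is bounded, $A_i(z_k)\ge1/(cC)$, and therefore $B_i(z_k)$ is bounded away from $0$. Pass to a subsequence with $z_k\rightharpoonup z$ and $A_i(z_k)\to a_i\ge A_i(z)$. By Lemma~\ref{emb}, $B_i(z_k)\to B_i(z)$. Hence $z\in U$, and $\Phi(z)\le\lim\Phi(z_k)$ because \eqref{Phi} is increasing in each $A_i$.

The numbers $q_i(z_k)$ converge, and by Lemma~\ref{emb} so do the gradients $\nabla B_i(z_k)$ in $X$. Write $z_k=(u_k,v_k)$, so that $\nabla A_1(z_k)=(2u_k,0)$ and $\nabla A_2(z_k)=(0,2v_k)$. Their coefficients in \eqref{der} converge and are at least $1$. So if $\Phi'(z_k)\to0$, then $u_k$ and $v_k$ converge in $H$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first note that for every $n\ge0$ there is an odd continuous map $\Sp^n\to U$. Indeed, the distance to a fixed orbit is an invariant Lipschitz function on $\Sp^N$. Its range is an interval $[0,R]$, and $R>0$ because $\Gamma$ is closed and not transitive. Composing it with bump functions gives nonzero $\varphi_0,\dots,\varphi_n,\chi_0,\dots,\chi_n\in H$ with pairwise disjoint supports. The map $\xi\mapsto(\sum\xi_j\varphi_j,\sum\xi_j\chi_j)$ takes values in $U$, since $D=0$ on its image. In particular, $U\neq\emptyset$.

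\subsection*{Part (a)}
By Lemma~\ref{sub}, $\Phi$ attains its minimum at some $(u,v)\in U$. Then $(|u|,|v|)$ is also a minimizer. Since $U$ is open, Lemma~\ref{key} shows that it is a fully nontrivial invariant solution of least energy.

\subsection*{Part (b)}
Let $M_n$ be the Banach space of odd continuous maps $g:\Sp^n\to X$, with the supremum norm. Put
\[
F(g)=\sup_{\xi\in\Sp^n}\Phi(g(\xi)),\qquad c_n=\inf_{M_n}F .
\]
By the construction above, $0\le c_n<\infty$. We show that $c_n\to\infty$ and that each $c_n$ is a critical value of $\Phi$. This proves (b) by Lemma~\ref{key}, because conformally equivalent solutions have the same energy.

Let $e_1,e_2,\dots$ be an orthonormal basis of $X$, and choose $g_n\in M_n$ with $F(g_n)\le c_n+1$. By the Borsuk--Ulam theorem, every odd continuous map $\Sp^n\to\R^n$ has a zero. So some $z_n\in g_n(\Sp^n)$ is orthogonal to $e_1,\dots,e_n$. If a subsequence of $(c_n)$ were bounded, Lemma~\ref{sub} would give a weak limit $z\in U$ orthogonal to every $e_j$. But $0\notin U$. Hence $c_n\to\infty$.

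Suppose that $c_n$ is not a critical value. By Lemma~\ref{sub} there is $\delta>0$ such that
\[
\|\nabla\Phi(z)\|\ge\delta\qquad\text{whenever }|\Phi(z)-c_n|\le\delta .
\]
The same lemma shows that $\Phi$, and hence $F$, is lower semicontinuous. Ekeland's principle \cite{E}, valid for every lower semicontinuous $F\not\equiv\infty$ from a complete metric space to $[0,\infty]$, gives $g\in M_n$ with
\begin{equation}\label{ek}
F(g)\le c_n+\tfrac\delta2,\qquad F(h)\ge F(g)-\tfrac\delta2\|h-g\|_\infty\quad\text{for all }h\in M_n .
\end{equation}
The field $Y=\nabla\Phi/\max\{\delta,\|\nabla\Phi\|\}$ is odd and continuous on $U$, and $\|Y\|\le1$. Uniformly for $z$ in the compact set $g(\Sp^n)\subset U$,
\[
\Phi(z-tY(z))=\Phi(z)-t\langle\nabla\Phi(z),Y(z)\rangle+o(t)\qquad\text{as }t\downarrow0 .
\]
If $\Phi(z)\ge c_n-\delta$, the inner product is at least $\delta$. Otherwise it is nonnegative and $\Phi(z)<F(g)-\delta$. In both cases the right side is at most $F(g)-t\delta+o(t)$. So $h=g-tY\circ g$ contradicts \eqref{ek} for small $t>0$.

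\subsection*{Part (c)}
Let $(sw,tw)$ be a fully nontrivial solution, invariant or not. By \eqref{test} we have $B_1,B_2>0$, that is,
\begin{equation}\label{syn}
\mu_1|s|^\beta>|\lambda|\alpha|t|^\beta,\qquad \mu_2|t|^\alpha>|\lambda|\beta|s|^\alpha .
\end{equation}
Raise these to the powers $\alpha$ and $\beta$ and multiply. This gives $\mu_1^\alpha\mu_2^\beta>|\lambda|^p\alpha^\alpha\beta^\beta$, which means $\lambda>\lambda_*$. The proof of Theorem~\ref{main} is complete. \qed

\begin{remark}
The threshold $\lambda_*$ is sharp. Take $\Gamma=O(N+1)$, so that $H$ consists of the constants. Lemmas \ref{emb}--\ref{sub} still apply. If $\lambda_*<\lambda<0$, then \eqref{syn} has a solution, so $U\ne\emptyset$. Minimizing $\Phi$ gives a fully nontrivial solution $(s\psi,t\psi)$ of \eqref{sys}. An analogous threshold for a different coupling appears in \cite{FGS}.
\end{remark}

\section{A complement: phase separation}

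The second theorem of \cite{CP} describes the solutions in (a) as $\lambda\to-\infty$. It too can be proved with $\Phi$, and we do so on the sphere. Multiplication by $\psi$ gives the Euclidean statement, since deleting a point from an open set affects neither its connectedness nor its space $H^1_0$. The connectedness assertion of \cite[Theorem 1.2]{CP} needs the qualification made below; see Remark~\ref{conn}.

\begin{theorem}\label{sep}
Let $\Gamma$ be as in Theorem~\ref{main}, let $\lambda_k\to-\infty$, and let $z_k=(u_k,v_k)$ be solutions as in Theorem~\ref{main}(a) for $\lambda=\lambda_k$. A subsequence converges in $X$ to a pair $(u,v)$ of nonzero, nonnegative, continuous functions with $uv=0$. The disjoint invariant open sets $\Omega_1=\{u>0\}$ and $\Omega_2=\{v>0\}$ have dense union, and
\[
-\Delta u+\kappa u=\mu_1u^{p-1}\ \text{ in }\Omega_1,\qquad -\Delta v+\kappa v=\mu_2v^{p-1}\ \text{ in }\Omega_2,
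\]
with $u\in H_0^1(\Omega_1)$ and $v\in H^1_0(\Omega_2)$. Each $\Omega_i/\Gamma$ is connected. If the orbits of $\Gamma$ are connected, then so is each $\Omega_i$.
\end{theorem}

We use two standard facts about a weak solution $w\in H^1(\Sp^N)$ of $-\Delta w+\kappa w=f(w)$, where $f$ is continuous and $|f(w)|\le C|w|^{p-1}$. First, $w\in W^{2,r}$ for all $r<\infty$, so $w\in C^1$ (Brezis--Kato; see \cite[Appendix B]{St}). Second, if $w$ vanishes on a nonempty open set, then $w=0$ (unique continuation \cite{A}).

\begin{proof}
Write $\Phi_\lambda$ for $\Phi$. Lemma~\ref{sub} and \eqref{rad} also hold for $\lambda=0$, and in this proof $B_i$ and $E$ refer to $\lambda=0$. We have $\Phi_0\le\Phi_\lambda$, with equality on $\Sigma=\{(u,v)\in X:uv=0\}$. Put $m=\inf_\Sigma\Phi_0<\infty$.

\emph{Convergence.} Since $z_k$ minimizes $\Phi_{\lambda_k}$, we have $\Phi_0(z_k)\le\Phi_{\lambda_k}(z_k)\le m$. Along a subsequence, $z_k\to z=(u,v)$ weakly in $X$ and strongly in $L^p\times L^p$, with $\Phi_0(z)\le m$. By \eqref{test}, $|\lambda_k|\alpha D(z_k)<\mu_1\int u_k^p\le C$, so $D(z)=0$. Thus $z\in\Sigma$ and $\Phi_0(z)=m$. The convergence is strong, because $\limsup A_i(z_k)>A_i(z)$ would give $\limsup\Phi_0(z_k)>m$. Scaling either component preserves $\Sigma$, so \eqref{rad} gives $A_i(z)=B_i(z)$.

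\emph{The limit equation.} For $t>0$, testing the equation for $u_k$ with $\min\{u_k,t\}$ gives
\[
\int|\nabla\min\{u_k,t\}|^2\le\mu_1t\int u_k^{p-1}\le Ct,
\]
and similarly for $v_k$. By weak lower semicontinuity, $w=u-v$ satisfies
\begin{equation}\label{strip}
\int_{\{|w|\le t\}}|\nabla w|^2\le Ct .
\end{equation}
Fix a smooth $\varphi\in H$. Put $w_\varepsilon=w+\varepsilon\varphi$ and $\zeta_\varepsilon=(w_\varepsilon^+,w_\varepsilon^-)\in\Sigma$, where $w^\pm=\max\{\pm w,0\}$. The signs of $w_\varepsilon$ and $w$ differ only where $|w|\le|\varepsilon|\max|\varphi|$. So \eqref{strip} gives $A_i(\zeta_\varepsilon)=A_i(z)+O(\varepsilon)$. Also $B_i(\zeta_\varepsilon)=B_i(z)+O(\varepsilon)$. Taylor expansion of \eqref{Phi} in the variables $A_i,B_i$, at a point where $A_i=B_i$, yields
\[
2NE(z)=m\le\Phi_0(\zeta_\varepsilon)=2NE(\zeta_\varepsilon)+O(\varepsilon^2).
\]
Now $E(\zeta_\varepsilon)=J(w+\varepsilon\varphi)$ for the invariant $C^1$ functional
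\[
J(w)=\frac12\|w\|^2-\frac1p\int\big(\mu_1(w^+)^p+\mu_2(w^-)^p\big).
\]
Hence $J'(w)\varphi=0$. Smooth invariant functions are dense in $H$, by averaging over $\Gamma$, and $\nabla J(w)\in H$. Therefore
\[
-\Delta w+\kappa w=\mu_1(w^+)^{p-1}-\mu_2(w^-)^{p-1}\quad\text{on }\Sp^N .
\]
It follows that $w\in C^1$, that $\{w\ne0\}=\Omega_1\cup\Omega_2$ is dense, and that $u=w^+$ and $v=w^-$ solve the stated equations.

\emph{The domains.} Let $\omega$ be a nonempty invariant union of components of $\Omega_1$. For $t>0$ the function $(u-t)^+1_\omega$ is Lipschitz with compact support in $\omega$. Letting $t\downarrow0$ gives $u1_\omega\in H_0^1(\omega)$; in particular $u\in H^1_0(\Omega_1)$. Testing the equation with $u1_\omega$ shows that $A_i=B_i$ at $(u1_\omega,v)\in\Sigma$. Hence
\[
2\|u\|^2+2\|v\|^2=m\le\Phi_0(u1_\omega,v)=2\|u1_\omega\|^2+2\|v\|^2,
\]
which forces $\omega=\Omega_1$. So $\Omega_1/\Gamma$ is connected. If the orbits are connected, every component of $\Omega_1$ is invariant, so $\Omega_1$ is connected. The same argument applies to $\Omega_2$.
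\end{proof}

\begin{remark}\label{conn}
The orbits are connected in both examples of \cite{CP}, namely $O(m)\times O(n)$ with $m,n\ge2$, and the circle action. For general $\Gamma$, the sets $\Omega_1$ and $\Omega_2$ need not both be connected. Let $N=2n-1$ with $n\ge3$, and let $\Gamma$ be generated by $O(n)\times O(n)$ and the map $(x,y)\mapsto(y,x)$ of $\R^n\times\R^n$. This group satisfies the hypotheses of Theorem~\ref{main}. The exchange of $x$ and $y$ reverses the sign of $|x|-|y|$. So every nonempty connected invariant subset of $\Sp^N$ meets, and hence contains, the orbit $\{|x|=|y|\}$. Two such sets cannot be disjoint.
\end{remark}

\end{document}
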